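\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\ST}{\mathrm{ST}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\xor}{\mathrm{XOR}}
\newcommand{\SD}{\mathrm{DISJ}}
\newcommand{\lpo}{\mathrm{LP}^L}
\newcommand{\lpt}{\mathrm{LP}^U}

\title{Short Proofs of Topological Lower Bounds on Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay and Rudra (ICALP 2015) determined, up to polylogarithmic factors, the total communication that $k$ terminals of an arbitrary network need for Set-Disjointness and for the composed functions $\ED\circ\xor$ and $\xor\circ\ED$. Their work has two main theorems. One compares two linear programs with cut constraints, and its proof invokes low-stretch spanning trees. The other transfers lower bounds from the star to every network, and its proof builds families of multiway cuts from Bor\r{u}vka's algorithm.

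We give short, self-contained proofs of both. The first uses a random ordering of the terminals and constructs no tree or embedding. The second bounds each edge of a minimum spanning tree separately and adds up a harmonic series. Both proofs lose only a factor $O(\log k)$, in place of $O(\log|V|\log\log|V|)$ and $O(\log^2k)$ respectively. We also derive the bounds for all three functions.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with a processor at each vertex. A set $K\subseteq V$ of $k\ge2$ \emph{terminals} holds the inputs to a Boolean function $f$. The processors share public coins and exchange bits along edges, until a designated vertex announces the value of $f$. It must be right with probability at least $2/3$ on every input. The cost of a protocol is the expected total number of bits sent on its worst input, and $R(f,G,K)$ is the optimal cost. Silence may not be used to convey information; Appendix~\ref{app:sim} makes this precise.

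When $G$ is a single edge, this is Yao's two-party model~\cite{Yao79}. For the star, strong randomized lower bounds were proved by Phillips, Verbin and Zhang~\cite{PVZ12} and by Braverman et al.~\cite{BEOPV13}, among others. Chattopadhyay, Radhakrishnan and Rudra~\cite{CRR14} then treated arbitrary graphs, and Chattopadhyay and Rudra~\cite{CR15} showed how two graph parameters govern the cost of several natural functions.

Each parameter describes an obvious protocol. Write $d$ for distance in $G$. If every member of a list $U$ of vertices sends its input to one well-chosen place, the cost per input bit is the \emph{median} cost
\[\sigma_U(G)=\min_{v\in V}\sum_{u\in U}d(u,v).\]
If inputs can be combined along the way, the cost per bit is $\ST(G,U)$, the least number of edges in a tree of $G$ containing $U$. Element-Distinctness ($\ED$), which asks whether the input strings are all different, is of the first kind~\cite{CRR14}. Set-Disjointness ($\SD$), which asks whether $k$ subsets of $[n]$ have a common element, is of the second kind~\cite{CR15}. Composed functions involve both parameters.

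The purpose of this paper is to prove the main results of~\cite{CR15} by elementary arguments. Theorems~\ref{thm:edxor}--\ref{thm:star} are numbered as in that paper, and each implies its counterpart there.

\section{Our Results}

For the composed functions, $K$ is the union of nonempty groups $K_1,\dots,K_t$. A vertex holds one $n$-bit string for each group that contains it. The function $\ED\circ\xor$ takes the bitwise XOR within each group and asks whether the $t$ results are distinct. Let $\sigma_{K_1,\dots,K_t}(G)$ be the minimum of $\sigma_{(u_1,\dots,u_t)}(G)$ over all choices of $u_i\in K_i$.

\begin{thm}\label{thm:edxor}
If $t\ge2$ and $2^n\ge2t$, then
\[R(\ED\circ\xor,G,K)\ge\Omega\left(\frac{\sigma_{K_1,\dots,K_t}(G)}{\log t}+\frac{\sum_{i=1}^t\ST(G,K_i)}{\log k}\right).\]
\end{thm}

In~\cite{CR15} the second denominator is $\log|V|\log\log|V|$. The reverse composition $\xor\circ\ED$ is the parity of the number of groups whose strings are distinct.

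\begin{thm}\label{thm:xored}
If $2\le|K_i|\le2^{n-1}$ for all $i$, then for all choices of $u_i\in K_i$,
\[R(\xor\circ\ED,G,K)\ge\Omega\left(\ST(G,\{u_1,\dots,u_t\})+\frac{\sum_{i=1}^t\sigma_{K_i}(G)}{\log k}\right).\]
\end{thm}

The conditions $t\ge2$ and $|K_i|\ge2$ exclude $\ED$ on a single string, which is constant. The conditions on $n$ are weaker than those in the proofs of~\cite{CR15}. Finally, Set-Disjointness can be solved with $O(n\cdot\ST(G,K))$ bits by intersecting sets along a Steiner tree, and this is nearly optimal.

\begin{thm}\label{thm:disj}
\[R(\SD,G,K)\ge\Omega\left(\frac{n\cdot\ST(G,K)}{\log k}\right).\]
\end{thm}

Here~\cite{CR15} has $\log^2k$ in the denominator.

\section{Key Technical Results and Our Techniques}

The three bounds follow from the two general theorems of this section. Their proofs (Appendices~\ref{app:lp} and~\ref{app:star}) are independent of each other and cite no outside result. The applications (Appendix~\ref{app:apps}) quote the lower bounds for disjointness with two parties and on the star, and the factor-$2$ gap of the Steiner tree LP. Results of these three kinds are also quoted in~\cite{CR15}.

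For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For $F\subseteq E$, let $x(F)=\sum_{e\in F}x_e$. Put $H_k=1+\frac12+\dots+\frac1k$.

\subsection{Comparing Two LPs}

A \emph{sub-additive requirement} assigns a value $b(S)\ge0$ to each $S\subseteq V$, so that
\[b(\emptyset)=0,\qquad b(S)=b(V\setminus S),\qquad b(A\cup B)\le b(A)+b(B).\]
This is the sub-additive property of~\cite{CR15}, with the trivial cut given the value $0$. Given such requirements $b^1,\dots,b^\ell$, we can meet their sum with one vector, or meet each with its own vector:
\begin{align*}
\lpo&=\min\Big\{x(E)\;:\;x\ge0,\quad x(\delta(S))\ge\textstyle\sum_i b^i(S)\ \text{ for all }S\Big\},\\
\lpt&=\min\Big\{\textstyle\sum_i x^i(E)\;:\;x^i\ge0,\quad x^i(\delta(S))\ge b^i(S)\ \text{ for all }S\text{ and }i\Big\}.
\end{align*}
In the applications, $\lpo$ is a lower bound on communication and $\lpt$ reflects the cost of the obvious protocol.

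\begin{thm}\label{thm:lp}
Let $b^1,\dots,b^\ell$ be sub-additive requirements whose values on $S$ depend only on $S\cap K$. Then
\[\lpo\le\lpt\le18H_k\cdot\lpo.\]
\end{thm}

One may always take $K=V$, which gives the factor $O(\log|V|)$ for arbitrary sub-additive requirements.

\subsubsection{Proof Overview}

The proof in~\cite{CR15} shows that the two programs agree on trees, and then moves both to a low-stretch spanning tree of $G$. The existence of that tree is a substantial theorem of Abraham and Neiman~\cite{AN12}. For the median terms of Theorems~\ref{thm:edxor} and~\ref{thm:xored}, Bourgain's embedding~\cite{Bou85} is used as well.

We build a solution of $\lpt$ directly. Order the terminals, put a token on each, and increase a radius $r$. At radius $r$, a token sits on the first terminal within distance $r$ of its origin. Whenever a set $B$ of tokens makes the same move, we buy capacity $b^i(B)$ along the way. All tokens end up together, and sub-additivity turns this fact into feasibility. For a random order, each edge separates the clusters at no more than $H_k$ radii on average, which bounds the cost.

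Sub-additivity controls the removal of a set as well as its addition. The clusters at different radii therefore need not be nested, and no tree is required.

The random order and the harmonic count are due to Calinescu, Karloff and Rabani~\cite{CKR05}. Using one count for all scales is the idea of Fakcharoenphol, Rao and Talwar~\cite{FRT04}. Our contribution is the direct passage from this count to the two programs. Appendix~\ref{app:rel} discusses other related arguments.

\subsection{From Stars to General Networks}

A partition of $K$ into $s$ parts defines a problem on a star: leaf $i$ holds the inputs of the $i$th part, and the center holds nothing. Call $f$ \emph{$h$-maximally hard on the star} if, for every partition with $s\ge2$, there is an input distribution under which every correct protocol on this star sends $\Omega(sh)$ bits in expectation. The definition in~\cite{CR15} asks for more, since it also covers stars whose center holds inputs.

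\begin{thm}\label{thm:star}
If $f$ is $h$-maximally hard on the star, then
\[R(f,G,K)\ge\Omega\left(\frac{h\cdot\ST(G,K)}{\log k}\right).\]
\end{thm}

\subsubsection{Proof Overview}

The proof in~\cite{CR15} grows and merges balls around the terminals, and relates the resulting multiway cuts to Bor\r{u}vka's algorithm by induction. It then sorts the cuts into $O(\log k)$ families with containment, disjointness and singleton properties, and mixes one hard distribution per family.

We keep their idea that the boundary of a system of balls behaves like a star, but our balls never merge. Deleting the $s-1$ longest edges of a minimum spanning tree on $K$ leaves $s$ parts. If the shortest deleted edge has length $L$, these parts are at distance at least $L$ from one another. They are thus surrounded by $\lfloor L/2\rfloor$ disjoint layers of edges, each carrying $\Omega(sh)$ bits. So $\lfloor L/2\rfloor=O(R/(sh))$, and we sum over $s$.

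The separation property is the textbook fact behind single-linkage clustering~\cite{KT06}. The summation follows the pattern of the analysis of greedy online Steiner trees~\cite{IW91,AA93}.

\section{Open Questions}

\begin{enumerate}
\item Is $R(\SD,G,K)=\Theta(n\cdot\ST(G,K))$ on every network? Our proof uses a separate hard distribution for each $s$, so it captures only the largest term of the sum.
\item Is a logarithmic loss necessary in Theorem~\ref{thm:star}? It is necessary in Theorem~\ref{thm:lp}, by the expander example for the flow-cut gap~\cite{LR99}.
\end{enumerate}

\appendix

\section{Related Work on Embeddings and Routing}\label{app:rel}

A logarithmic factor in Theorem~\ref{thm:lp} is also within reach of heavier tools, and what we claim as new is the proof. A recent preprint of Hajiaghayi~\cite{Haj26} gives spanning trees of stretch $O(\log|V|)$, which can replace~\cite{AN12} in the original argument. For Steiner tree requirements, the dual statement is an $\ell_1$ embedding of the Steiner diversity, obtained from~\cite{FRT04} in~\cite{BT17,JS23}. Tree approximations whose loss depends only on $k$ appear in~\cite{EGK14}. All of these go through a tree embedding theorem.

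Buying capacity along paths between cluster centers is familiar from network design~\cite{AA97} and from R\"acke's decomposition trees~\cite{Rac08}. Moving between centers at successive scales is used in $\ell_1$-oblivious routing~\cite{ZGY22,KPR25}. The sequel~\cite{CLLR17} to~\cite{CR15} studies rounds rather than total communication. We know of no other proof of Theorem~\ref{thm:star}.

\section{Simulating Protocols Across Cuts}\label{app:sim}

The model of~\cite{CR15} forbids a processor to withhold an expected message. We formalize this as follows. Time is divided into slots, each assigned in advance to one directed edge. A slot is either \emph{active}, and carries one bit, or idle. Both ends of the edge can tell which from their own inputs, the public coins and the bits they have received. In particular, two parties who simulate $S$ and $V\setminus S$ need to exchange exactly the bits sent on $\delta(S)$, as in~\cite{CR15}.

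\begin{lemma}\label{lem:first}
For each $S\subseteq V$, the first active slot on $\delta(S)$, or the absence of one, depends only on the public coins.
\end{lemma}
\begin{proof}
Before that slot, neither side has heard from the other. So, given the coins, the slot is a function of the inputs inside $S$, and also a function of the inputs outside $S$. It is therefore constant.
\end{proof}

Protocols on a star are taken in the coordinator model, which is the setting of~\cite{BEOPV13,CM15} and of the standard relaying simulation used in~\cite{PVZ12,CR15}. In each step the center sends a bit to a leaf of its choice, and the leaf replies with a bit. The next lemma is that simulation, with the observation that only traffic between leaves needs addresses.

\begin{lemma}\label{lem:sim}
Partition $V$ into $B_0,B_1,\dots,B_s$, where $s\ge2$ and $B_0$ is a possibly empty set containing no terminal. Any protocol on $G$ can be simulated on a star whose center plays $B_0$ and whose $i$th leaf plays $B_i$. Each bit between $B_0$ and another part costs $O(1)$, each bit between two other parts costs $O(\log s)$, and bits within a part are free.
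\end{lemma}
\begin{proof}
Each party runs its vertices up to the next active slot that it shares with another party, and waits for that party. The center keeps track of whom each leaf is waiting for, and of the direction of the bit. Initially it knows this by Lemma~\ref{lem:first}.

Until the run ends, some two parties are waiting for each other, namely those at the earliest outstanding slot. Any two such parties are waiting for the same slot, the next one that they share. The center transfers that bit, and each leaf involved reports its new state. A report naming another leaf takes $O(\log s)$ bits and is charged to the bit it announces. A report saying ``center'' or ``finished'' takes $O(1)$ bits and is charged to the bit just transferred.
\end{proof}

\section{Applications}\label{app:apps}

\subsection{Bounds for $\SD$}

\begin{fact}[\cite{BEOPV13,CM15}]\label{fact:star}
For $s\ge2$, a coordinator protocol that solves $\SD$ on $s$ subsets of $[n]$ with error at most $2/5$ sends $\Omega(sn)$ bits in the worst case.
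\end{fact}

Braverman et al.\ assume $s=\Omega(\log n)$. The statement for all $s$ is the one-block case of~\cite[Theorem~1]{CM15}, whose authors note that it holds with public coins.

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
Stopping a protocol at $15$ times its expected cost raises its error from $1/3$ to at most $2/5$. So by Fact~\ref{fact:star}, every correct star protocol has expected cost $\Omega(sn)$ on some input.\footnote{It does not matter who announces the answer. Passing it to the center takes two bits, and a correct protocol communicates with probability at least $1/3$ in any case.} Public coins can mix protocols, so the minimax theorem gives one distribution under which they all have expected cost $\Omega(sn)$. Given a partition of $K$ into $s$ parts, draw $s$ sets from this distribution and give the $i$th set to every terminal of the $i$th part. This shows that $\SD$ is $n$-maximally hard on the star, and Theorem~\ref{thm:star} applies.
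\end{proof}

\subsection{Composed Functions}

Say that $S$ \emph{splits} $T$ if both $S$ and $V\setminus S$ meet $T$.

\begin{fact}[\cite{GB93}]\label{fact:st}
If $x\ge0$ and $x(\delta(S))\ge1$ for every $S$ that splits $T$, then $x(E)\ge\ST(G,T)/2$.
\end{fact}

\begin{cor}\label{cor:st}
Let $T_1,\dots,T_\ell\subseteq K$ have weights $\lambda_i\ge0$, and let $x\ge0$. If each $x(\delta(S))$ is at least the total weight of the sets that $S$ splits, then $\sum_i\lambda_i\ST(G,T_i)\le36H_k\,x(E)$.
\end{cor}
\begin{proof}
Let $b^i(S)=\lambda_i$ if $S$ splits $T_i$, and $0$ otherwise. If $A\cup B$ splits $T_i$, then so does $A$ or $B$. Hence $b^i$ is sub-additive, and Theorem~\ref{thm:lp} and Fact~\ref{fact:st} apply.
\end{proof}

The corollary also captures medians. Given a list $U=(u_1,\dots,u_t)$, give weight $1/t$ to each pair $\{u_p,u_q\}$ with $p<q$. Let $m_U(S)$ be the smaller of the numbers of entries of $U$ inside and outside $S$. Then
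\begin{equation}\label{eq:med}
\text{$S$ splits pairs of total weight at most }m_U(S),\qquad\text{and}\qquad\frac1t\sum_{p<q}d(u_p,u_q)\ge\frac{\sigma_U(G)}2.
\end{equation}
The first holds because $a(t-a)/t\le\min(a,t-a)$. The second holds because $\sum_qd(u_p,u_q)\ge\sigma_U(G)$ for each $p$.

As in~\cite{CRR14,CR15}, the cut constraints come from two-party disjointness.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:two}
Alice holds $\alpha\in\{0,1\}^m$ and Bob holds $\beta\in\{0,1\}^m$, with at most one common $1$. Deciding whether there is a common $1$, with public coins and error at most $2/5$, takes $\Omega(m)$ bits in the worst case.
\end{fact}

Fix a correct protocol for $f$ and an input distribution $\mu$. Let $x_e$ be the expected number of bits on $e$ under $\mu$, so that the protocol has cost at least $x(E)$.

\begin{lemma}\label{lem:red}
Suppose that Alice and Bob, using only public coins, can turn $\alpha$ and $\beta$ into the inputs in $S$ and in $V\setminus S$ respectively. Suppose that every disjoint pair $(\alpha,\beta)$ yields the distribution $\mu$, and that the value of $f$ distinguishes disjoint pairs from pairs with one common $1$. Then $x(\delta(S))=\Omega(m)$.
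\end{lemma}
\begin{proof}
They simulate the protocol, but stop and answer ``intersecting'' if it would send more than $15\,x(\delta(S))$ bits on $\delta(S)$. On a disjoint pair this happens with probability at most $1/15$, and on an intersecting pair it does no harm. The error is at most $2/5$, so Fact~\ref{fact:two} applies.
\end{proof}

Both reductions \emph{plant} $(\alpha,\beta)$ in a list of strings $Y_1,\dots,Y_t\in\{0,1\}^n$, where $2^n\ge2t$. Take $m$ disjoint pairs of positions $(p_j,q_j)$. Publicly draw distinct strings $y_1,\dots,y_t,z_1,\dots,z_m$ uniformly at random. Set $Y_{p_j}=z_j$ if $\alpha_j=1$, set $Y_{q_j}=z_j$ if $\beta_j=1$, and set $Y_i=y_i$ in all other cases. Alice knows each $Y_{p_j}$, Bob knows each $Y_{q_j}$, and the other entries are public. If $\alpha$ and $\beta$ are disjoint, then $Y$ is a uniformly random list of distinct strings. Otherwise $Y$ contains a repetition.

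\subsubsection{Bounds for $\ED\circ\xor$}

\begin{proof}[Proof of Theorem~\ref{thm:edxor}]
Let $\mu$ be uniform on the inputs whose $t$ group XORs are distinct. Suppose there are $m$ disjoint pairs of groups $(K_{p_j},K_{q_j})$ such that $K_{p_j}$ meets $S$ and $K_{q_j}$ meets $V\setminus S$. Plant $(\alpha,\beta)$ in $Y$ at these pairs. Publicly give each group uniformly random strings with XOR zero. Then let a player who knows $Y_i$ XOR it into the string of one member of $K_i$ on that player's side. The inputs of group $i$ are now uniform subject to having XOR $Y_i$, so Lemma~\ref{lem:red} gives $x(\delta(S))=\Omega(m)$. We choose the pairs in two ways.

First, if $S$ splits $\tau\ge1$ groups, we can take $m\ge\tau/3$. For $\tau\ge2$, pair the split groups with each other. For $\tau=1$, pair the split group with any other group. Corollary~\ref{cor:st} now gives $\sum_i\ST(G,K_i)=O(x(E)\log k)$.

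Second, fix $U=(u_1,\dots,u_t)$ with $u_i\in K_i$. Pairing groups whose representatives lie on opposite sides gives $m=m_U(S)$. Apply~\eqref{eq:med} and Corollary~\ref{cor:st}, taking the at most $t$ vertices of $U$ as the terminal set. This gives $\sigma_U(G)=O(x(E)\log t)$.
\end{proof}

\subsubsection{Bounds for $\xor\circ\ED$}

\begin{proof}[Proof of Theorem~\ref{thm:xored}]
Under $\mu$, each group independently receives uniformly random distinct strings. Given $S$, form $m_{K_i}(S)$ disjoint pairs across the cut within each $K_i$. Plant a separate block of $(\alpha,\beta)$ in each group, using independent coins. A single common $1$ changes exactly one $\ED$ value, and hence the parity. Lemma~\ref{lem:red} gives $x(\delta(S))=\Omega(\sum_im_{K_i}(S))$. By~\eqref{eq:med} for each group and Corollary~\ref{cor:st}, we get $\sum_i\sigma_{K_i}(G)=O(x(E)\log k)$.

For the other term we follow~\cite{CR15}. Let $S$ split $K$, and suppose by symmetry that the output vertex is in $S$. The function depends on each of its strings, so some two inputs agree on $S$ and have different values. By Lemma~\ref{lem:first}, silence on $\delta(S)$ is an event determined by the coins. On this event the protocol errs on one of the two inputs, so its probability is at most $2/3$. Hence $x(\delta(S))\ge1/3$, and Fact~\ref{fact:st} gives $6x(E)\ge\ST(G,K)\ge\ST(G,\{u_1,\dots,u_t\})$.
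\end{proof}

\section{Proof of Theorem~\ref{thm:lp}}\label{app:lp}

If $x^1,\dots,x^\ell$ are feasible for $\lpt$, their sum is feasible for $\lpo$. This proves the first inequality. For the second, fix $x$ feasible for $\lpo$.

\paragraph{Choosing the order.}
Order the terminals. For an integer $r\ge0$, let $c_r(v)$ be the first terminal within distance $r$ of $v$, or $\bot$ if there is none. Let $F_r$ be the set of edges $uv$ with $c_r(u)\ne c_r(v)$. We claim that some order satisfies
\begin{equation}\label{eq:order}
\sum_{r\ge0}x(F_r)\le H_k\,x(E).
\end{equation}
Fix an edge $e$, and measure distance from $e$ by its nearer end. Suppose $e\in F_r$, and let $p$ be the first terminal within distance $r$ of $e$. Its distance from $e$ is exactly $r$, since otherwise both ends of $e$ would be labeled $p$. So each $r$ with $e\in F_r$ yields a different terminal that precedes all other terminals at least as close to $e$. In a uniformly random order, the $j$th closest terminal has this property with probability at most $1/j$. Thus $e$ lies in at most $H_k$ sets $F_r$ in expectation, and the claim follows.

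\paragraph{Choosing the radii.}
For $j\ge0$, let $r_j$ minimize $x(F_r)$ among the $2^j$ integers $r$ with $2^j-1\le r\le2^{j+1}-2$. Put $w_j=x(F_{r_j})$. These ranges are disjoint, so~\eqref{eq:order} gives
\begin{equation}\label{eq:radii}
\sum_{j\ge0}2^jw_j\le H_k\,x(E).
\end{equation}
Since $r_0=0$, the map $c_{r_0}$ is the identity on $K$. Fix $J$ with $r_J$ at least the diameter of $G$, so that $c_{r_J}$ is constant.

\paragraph{The solution.}
For $0\le j<J$ and $p,q\in K$, let
\[S_{j,p,q}=\{v\in V\;:\;c_{r_j}(v)=p\ \text{ and }\ c_{r_{j+1}}(v)=q\}.\]
Start with $x^i=0$. For each nonempty $S_{j,p,q}$ and each $i$, add $b^i(S_{j,p,q})$ to $x^i$ on every edge of a shortest path from $p$ to $q$. This path has length at most $r_j+r_{j+1}\le6\cdot2^j$.

\paragraph{Feasibility.}
Adding a set $B$ to a set $A$ raises $b^i$ by at most $b^i(B)$. So does removing $B$, because $A\setminus B$ is the complement of $(V\setminus A)\cup B$.

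Fix $A\subseteq V$, and let $A_j=\{v\in K:c_{r_j}(v)\in A\}$. Then $A_0=A\cap K$, while $A_J$ is $\emptyset$ or $K$. So $b^i(A_0)=b^i(A)$ and $b^i(A_J)=0$. A terminal never has the label $\bot$. Therefore $A_j$ is obtained from $A_{j+1}$ by adding the sets $K\cap S_{j,p,q}$ with $p\in A$, $q\notin A$, and removing those with $p\notin A$, $q\in A$. Summing over $j$,
\[b^i(A)\;\le\sum_{\substack{j,p,q:\\ A\text{ separates }p\text{ from }q}}b^i(S_{j,p,q})\;\le\;x^i(\delta(A)),\]
where the last step holds because each of the corresponding paths crosses $\delta(A)$.

\paragraph{Cost.}
Feasibility of $x$ gives $\sum_ib^i(S_{j,p,q})\le x(\delta(S_{j,p,q}))$. For fixed $j$ the sets $S_{j,p,q}$ are disjoint, so an edge leaves at most two of them. An edge that leaves one lies in $F_{r_j}\cup F_{r_{j+1}}$. Hence, by~\eqref{eq:radii},
\[\sum_ix^i(E)\;\le\;\sum_{j<J}6\cdot2^j\cdot2(w_j+w_{j+1})\;\le\;18\sum_{j\ge0}2^jw_j\;\le\;18H_k\,x(E).\]
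This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:star}}\label{app:star}

Fix a correct protocol on $G$, of cost $R$. Take a minimum spanning tree of the complete graph on $K$ with edge lengths $d(u,v)$. List its $k-1$ edge lengths as $L_2\ge L_3\ge\dots\ge L_k$. Replacing its edges by shortest paths connects $K$ in $G$, so
\begin{equation}\label{eq:mst}
\ST(G,K)\le\sum_{s=2}^kL_s\le k+2\sum_{s=2}^k\lfloor L_s/2\rfloor.
\end{equation}

To bound the term $k$, apply Lemma~\ref{lem:sim} with each terminal as a leaf. The resulting star protocol costs $O(R\log k)$, so $kh=O(R\log k)$.

Now fix $s\in\{2,\dots,k\}$ and delete the $s-1$ longest edges of the tree. This partitions $K$ into $T_1,\dots,T_s$. Terminals in different parts are at distance at least $L_s$: a closer pair could replace a deleted edge on the tree path between them, giving a shorter tree. Let $\mu$ be the hard distribution for this partition.

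For an integer $r$ with $0\le r<\lfloor L_s/2\rfloor$, let $B_i$ be the set of vertices within distance $r$ of $T_i$, and let $B_0$ contain the remaining vertices. Since $2r+1<L_s$, the sets $B_1,\dots,B_s$ are disjoint, no edge joins two of them, and $B_i\cap K=T_i$. The edges between different parts are thus exactly
\[E_r=\{uv\in E\;:\;d(u,K)=r,\ d(v,K)=r+1\}.\]
Lemma~\ref{lem:sim} gives a star protocol for the partition $T_1,\dots,T_s$ that pays $O(1)$ for each bit on $E_r$ and nothing else. So $E_r$ carries $\Omega(sh)$ bits in expectation under $\mu$. The sets $E_r$ are disjoint and $\mu$ does not depend on $r$, whence
\[\lfloor L_s/2\rfloor\cdot sh=O(R).\]
Substituting both bounds into~\eqref{eq:mst},
\[h\cdot\ST(G,K)\;\le\;O(R\log k)+\sum_{s=2}^kO(R/s)\;=\;O(R\log k).\]
This proves the theorem.\qed

\end{document}
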